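# Tempered cohomology of loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a simply connected complex projective manifold and $LM$ the Fréchet manifold of its smooth loops. We prove that holomorphic functions on $LM$, and holomorphic Čech cochains of any degree, are multilocal polynomials as soon as they have polynomial growth. This expresses the cohomology of polynomial growth of $LM$, in all degrees, through distributions on configuration spaces of the circle and the cohomology of jet differentials on $M$.

## 0. Introduction

The index theoretic heuristics of [W] and [HBJ] suggest that the analytic cohomology of the loop space $LM$ of a compact complex manifold should be expressible through finite dimensional invariants of $M$. Computations have so far concerned degrees 0 and 1. Holomorphic functions on $LM$ are constant when $M$ is a projective space [L1] or, more generally, rationally connected [LS]. Lempert and Zhang [LZ] computed $H^{0,1}(L\mathbb P_1)$ and discovered that it consists of local functionals; Zhang [Z] then identified this group with $H^1(L\mathbb P_1,\mathcal O)$ and found the Picard group. These computations rest on rational curves. They leave open what becomes of locality in higher degrees, and for targets such as Calabi–Yau or hyperbolic manifolds.

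We answer both questions for cochains of polynomial growth, and for every simply connected projective $M$. The answer is a theorem of GAGA type: polynomial growth forces algebraicity, and on a loop space algebraic means multilocal.

Throughout, $M\subset\mathbb P_r$ is a simply connected projective manifold, $S^1=\mathbb R/\mathbb Z$, $T^n=(S^1)^n$, and $LM=C^\infty(S^1,M)$. For a curve in a Euclidean space put $\|x\|_k=\max_{j\le k}\sup|x^{(j)}|$. On $LM$ we use any smooth embedding of $M$ to make sense of this. A function is *tempered*, of type $(k,d)$, if
$$|f(x)|\le C(1+\|x\|_k)^d,\qquad k\ge1,\ d\ge 0.$$

Let $\mathcal E_w\to M$ be the bundle of jet differentials of weight $w$, see [GG]. Its local sections are polynomials in $\dot x,\ddot x,\dots$, with coefficients holomorphic in $x$ and $w$ dots in each monomial. Thus $\mathcal E_0=\mathcal O$ and $\mathcal E_1=T^*M$. A global jet differential $P$ and a loop $x$ give a function $P(x)\in C^\infty(S^1)$. Finite sums of functions
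$$f(x)=\langle\Psi,\ P_1(x)\otimes\dots\otimes P_n(x)\rangle,\qquad \Psi\in\mathcal D'(T^n),\tag{0.1}$$
will be called *multilocal*, and *$n$-local* if no term has more than $n$ factors. Constants are 0-local.

**Theorem 0.1.** *A holomorphic function on $LM$ is tempered if and only if it is multilocal. In particular, $LM$ carries a nonconstant tempered holomorphic function precisely when $M$ carries a nonzero jet differential of positive weight. Bounded holomorphic functions on $LM$ are constant.*

The first assertion fails for every projective manifold that is not simply connected, see Section 5. Also, symmetric differentials cannot replace jet differentials here (compare [LS, Theorem 1.7(a)]): smooth surfaces of degree $\ge5$ in $\mathbb P_3$ have the latter [GG] but not the former [Sa].

For higher cohomology we use Čech cochains that depend holomorphically on their indices, as in [LZ] and [L2]; see also [BEG]. Each loop $a$ of hyperplanes in $\mathbb P_r$ determines an open set
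$$U_a=\{x\in LM: x(t)\notin a(t)\text{ for all }t\},$$
and these sets cover $LM$. Let $Y_0$ be the affine variety of rank one idempotent matrices whose range is a point of $M$. This is Jouanolou's bundle [J]; it parametrizes points of $M$ together with hyperplanes that miss them. Let $Y_q=Y_0\times_M\dots\times_MY_0$, with $q+1$ factors. A holomorphic cochain $h_{a_0\dots a_q}(x)$ is then a holomorphic function on $LY_q$.

For loops of Sobolev class $W^{k,2}$ these cochains compute the sheaf cohomology $H^q(L_{k,2}M,\mathcal O)$, see Lemma 4.1. We define the *tempered cohomology* $H^q_{\rm t}(LM)$ as the cohomology of the complex of tempered holomorphic cochains. It will turn out to be independent of the projective embedding.

**Theorem 0.2.** *Every tempered holomorphic function on $LY_q$ is a finite sum of functions (0.1), where the $P_i$ are polynomials in the matrix entries and their derivatives.*

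To state the resulting computation, write $\partial:\mathcal E_{w-1}\to\mathcal E_w$ for the total derivative $d/dt$. For $w\ge1$ choose a complement $W^q_w$ to $\partial H^q(M,\mathcal E_{w-1})$ in the finite dimensional space $H^q(M,\mathcal E_w)$. Put
$$W^q=\bigoplus_{w\ge1}W^q_w,\qquad W=\bigoplus_{q\ge 0}W^q,\qquad H=\bigoplus_{q>0}H^q(M,\mathcal O),\qquad V=W\oplus H\oplus H'.$$
These spaces are graded by $q$, and $H'$ is a copy of $H$ with degrees lowered by one.

Let $Q_n\subset T^n$ consist of the $n$-tuples of distinct points, and let $\mathcal D_n$ be the space of distributions on $Q_n$ that extend to $T^n$. Thus $\mathcal D_0=\mathbb C$ and $\mathcal D_1=\mathcal D'(S^1)$. Consider the coinvariants
$$K_n=(\mathcal D_n\otimes V^{\otimes n})_{S_n},$$
with the usual sign rule. This is a complex. Its differential is the signed sum, over $i$, of the operations that replace an $i$'th factor $h'\in H'$ by $h\in H$ and apply $-\partial/\partial t_i$ to the distribution.

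**Theorem 0.3.** *(a) Filtering cochains by $n$-locality gives a spectral sequence that converges to $H^*_{\rm t}(LM)$ and has $E_1=\bigoplus_{n\ge0}H^*(K_n)$.*

*(b) If $H^q(M,\mathcal O)=0$ for all $q>0$, for example if $M$ is rationally connected, then*
$$H^*_{\rm t}(LM)\approx\bigoplus_{n\ge0}(\mathcal D_n\otimes W^{\otimes n})_{S_n}.$$

*(c) If $M$ has no nonzero jet differentials of positive weight, then each class in $H^q_{\rm t}(LM)$ has a $q$-local representative, and*
$$H^1_{\rm t}(LM)\approx\big(\mathcal D'(S^1)\otimes W^1\big)\oplus H^2(M,\mathcal O).$$

For $M=\mathbb P_1$ the bundle $\mathcal E_w$ has a filtration with one quotient $\mathcal O(-2l)$ for each partition of $w$ into $l$ parts. Hence $W=W^1$, and $H^q_{\rm t}(L\mathbb P_1)$ is the antisymmetric part of $\mathcal D_q\otimes W^{\otimes q}$. In particular, the bound $q$ in (c) is sharp. By Lemma 4.2, the $(2n+1)$-dimensional irreducible $\mathrm{PSL}(2,\mathbb C)$-module occurs in $W^1_w$ as many times as $z^w$ occurs in $z^{n+1}/\prod_{j=2}^{n+1}(1-z^j)$. For $q=1$ this matches the isotypical subspaces of [LZ, Theorems 0.2, 0.3].

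For general $M$, Lemma 4.2 gives
$$\sum_{q,w}(-1)^q\dim W^q_w\,z^w=(1-z)\Big(\chi\big(M,\textstyle\bigotimes_{j\ge1}S_{z^j}T^*M\big)-\chi(M,\mathcal O)\Big).$$
The multiplicities are thus governed by the cotangent half of the bundle that defines the Witten genus.

Being polynomials, tempered cochains extend to Sobolev loops of high regularity. This gives a homomorphism $H^q_{\rm t}(LM)\to\varinjlim_kH^q(L_{k,2}M,\mathcal O)$, under which the 1-local classes essentially survive.

**Theorem 0.4.** *For every $q$, the kernel of the map*
$$\mathcal D'(S^1)\otimes W^q\to\varinjlim_kH^q(L_{k,2}M,\mathcal O)$$
*that sends $\Psi\otimes P$ to the class of $\langle\Psi,P(x)\rangle$ is contained in the finite dimensional space $1\otimes H^q(M,T^*M)$.*

We do not determine the sheaf or Dolbeault groups without growth conditions, and we do not know whether all of $H^q_{\rm t}(LM)$ injects into them. Nor do we evaluate the higher differentials in Theorem 0.3(a) when $H\ne0$.

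The main difficulty is that $LM$ need not contain large analytic discs, so that the usual proof of Liouville's theorem is unavailable. Its replacement is a Schwarz lemma: a function that is holomorphic and bounded on a large ball depends only weakly on any given arc of the loop. To prove it we let the loop jump to an arbitrary point of $M$ at a random time. On average the shape of the jump matters little, and what remains is almost a holomorphic function on the compact manifold $M$.

Section 1 collects preliminaries, and Section 2 proves the Schwarz lemma. In Section 3 we classify tempered functions by their symbols, and in Section 4 we study the cohomology of jet differentials. Section 5 derives the theorems above. Detecting locality through variations with disjoint supports goes back to [LZ] in this subject, and is common in field theory, see [BDLR]. The filtration by the number of points is the diagonal filtration of Gelfand and Fuks [Fu]; its algebraic counterpart occurs in chiral homology [BD].

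## 1. Affine models

An *affine model* of $M$ is a closed smooth algebraic subvariety $Y\subset\mathbb C^N$, together with a morphism $\pi:Y\to M$, such that $(\pi,\mathrm{id})$ identifies $Y$ with an algebraic affine subbundle of $M\times\mathbb C^N$. Thus the fibers of $\pi$ are affine subspaces of $\mathbb C^N$, and $Y$ is simply connected. Each $Y_q$ is an affine model. In Sections 1–3 we fix one, and write $\mathcal T=\mathcal T(Y)$ for the algebra of tempered holomorphic functions on $LY$.

By [DG] there is a holomorphic retraction $\rho$ of a neighborhood of $Y$ onto $Y$. Since $Y$ is affine, there is also a polynomial $\Pi:\mathbb C^N\to\operatorname{End}\mathbb C^N$, of degree $b$ say, such that $\Pi(y)$ is a projection onto $T_yY$ when $y\in Y$. Each $v\in L\mathbb C^N$ defines a holomorphic vector field
$$X_v(x)=\Pi(x)v$$
on $LY$. If $v\in T_xLY$ then $X_v(x)=v$. The fields $X_v,X_{v'}$ commute when $v,v'$ have disjoint supports.

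**Lemma 1.1.** *If $f\in\mathcal T$ has type $(k,d)$, then*
$$|X_{v_1}\cdots X_{v_m}f(x)|\le C(1+\|x\|_k)^{d+mb}\prod\|v_i\|_k.$$

*Proof.* The field $X_v$ extends to a polynomial vector field on $C^k(S^1,\mathbb C^N)$, of size $O(\|v\|_k(1+\|x\|_k)^b)$ on the unit ball about $x$. Its trajectory through $x$ stays in this ball for complex times up to a constant multiple of the reciprocal of this size. The trajectory is obtained by solving a differential equation for each $t$, and so lies in $LY$. Cauchy's estimate gives the case $m=1$, which we iterate. ∎

Let $J_kY\subset\mathbb C^{N(k+1)}$ be the smooth affine variety of $k$-jets of curves in $Y$, and let $\mathcal J=\mathcal J(Y)=\bigcup_k\mathbb C[J_kY]$. An element $G\in\mathcal J^{\otimes n}$ and a loop $x$ give a function $G(x)\in C^\infty(T^n)$.

**Proposition 1.2.** *Given $k,d,n$, there is a finite dimensional subspace $\mathcal V\subset\mathcal J^{\otimes n}$ with the following property. Suppose $t\in Q_n$, and $g\in\mathcal T$ has type $(k,d)$ and depends only on the germs of the loop at $t_1,\dots,t_n$. Then $g(x)=G(x)(t)$ for a unique $G\in\mathcal V$.*

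*Proof.* Suppose $x,x'$ have the same $k$-jets at the $t_i$. Let $\chi_\epsilon$ be a cutoff function at scale $\epsilon$, equal to 1 near these points. Then $\|\chi_\epsilon(x'-x)\|_k=O(\epsilon)$, so by Lemma 1.1
$$g(x')=g\big(\rho(x+\chi_\epsilon(x'-x))\big)\to g(x).$$
Thus $g$ factors through a function $G$ on $(J_kY)^n$. The jet map has local holomorphic sections, obtained by adding cut off polynomials to a loop and applying $\rho$. So $G$ is holomorphic.

Next, any $n$ jets of size $\le R$ are realized at the $t_i$ by a loop with $\|x\|_k\le CR^{b'}$, where $b'$ depends only on $Y$ and $k$. To see this, take $R$ large, let $p_i$ be the polynomial of degree $\le k$ with the $i$'th jet at $t_i$, and solve
$$\dot x=\chi\big(R^{b+2}(s-t_i)\big)\,\Pi(x)\dot p_i(s),\qquad x(t_i)=p_i(t_i).$$
Here $\chi$ is a fixed cutoff function equal to 1 near 0. The solution lies in $Y$, has the prescribed jet, moves by at most 1, and is constant on either side of a short interval. Its derivatives are bounded by powers of $R$. Join the ends of these $n$ pieces, by segments in the fibers of $\pi$, to a fixed compact set that meets every fiber. Then close up the loop by paths of bounded norm.

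Hence $G$ has polynomial growth, with exponent at most $db'$. On a smooth projective compactification of $(J_kY)^n$ such functions extend meromorphically, with poles of bounded order. They are therefore algebraic [Se], and form a finite dimensional space. ∎

## 2. A Schwarz lemma

Fix $k\ge1$, put $c=1/100$, and fix a chart that identifies an open subset of $Y$ with a neighborhood of the closed unit ball in $\mathbb C^\mu$. Absolute values and linear combinations of points in this chart refer to $\mathbb C^\mu$. Norms of $Y$-valued curves still refer to $\mathbb C^N$, unless we say otherwise. For an open arc $A\subset S^1$ let
$$Z(x,A)=\{z\in LY: z=x\text{ off }A\}.$$
The main result of this section is

**Theorem 2.1.** *There is an $\epsilon>0$ with the following property. Suppose $x\in LY$ takes values in $\{|y|\le c\}$, and $\xi\in T_xLY$ has compact support in an open arc $A$. Then there is a $C$ such that*
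$$|dF(x)\xi|\le CR^{-\epsilon}\sup\{|F(z)|:\|z\|_k\le R\}$$
*for all $R\ge C$ and all holomorphic $F:Z(x,A)\to\mathbb C$.*

Its use is that the gains from disjoint arcs multiply. Let $\mathcal T_n\subset\mathcal T$ consist of those $f$ for which $X_{v_0}\cdots X_{v_n}f=0$ whenever the $v_i$ have pairwise disjoint supports. Since $LY$ is connected, $\mathcal T_0=\mathbb C$.

**Corollary 2.2.** *If $f\in\mathcal T$ has type $(k,d)$ and $(n+1)\epsilon>d$, then $f\in\mathcal T_n$.*

*Proof.* By a partition of unity we can assume that the $v_i$ are supported in disjoint open arcs $A_i$. If $x$ takes values in $\{|y|<c\}$, restrict $f$ to $\prod_iZ(x,A_i)\subset LY$ and apply Theorem 2.1 in each factor. This gives
$$|X_{v_0}\cdots X_{v_n}f(x)|\le CR^{d-(n+1)\epsilon}\to0,\qquad R\to\infty.$$
So the holomorphic function $X_{v_0}\cdots X_{v_n}f$ vanishes on an open set, hence on $LY$. ∎

We need two lemmas to prove the theorem. The first uses the dyadic splitting familiar from the theory of triangular truncation [KP].

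**Lemma 2.3.** *Let $\nu=2^l$, and let $g_1,\dots,g_\nu$ be holomorphic on $\{u\in\mathbb C^\nu:\max|u_i|<4\}$, with $\sum|g_i|\le1$. Let $e_i=(0,\dots,0,1,\dots,1)$, the first 1 in the $i$'th place. Then*
$$\sum_i|g_i(e_i)|\le2\sqrt\nu.$$

*Proof.* Write $|g|=\sum|g_i|$, and $\|g\|$ for the maximum of $|g|$ on the closed unit polydisc. Let $s_j(\nu)$ be the least constant such that $\sum|g_i(e_i)|\le s_j(\nu)\|g\|$ for all $g$ homogeneous of degree $j$. Clearly $s_j(1)\le1$. We claim
$$s_j(2\nu)\le s_0(\nu)+\dots+s_j(\nu).\tag{2.1}$$

Take a $j$-homogeneous $g$ on $\mathbb C^{2\nu}$ with $\|g\|\le1$, and split $u=(u',u'')$ and $g=(g',g'')$ in halves. The first half of the points $e_i$ have $u''=(1,\dots,1)$, and the second half have $u'=0$. Expand $g'$ according to its degree in $u'$. Each term has norm $\le1$, and the term of degree $j$ is $g'(u',0)$. Hence
$$\sum|g_i(e_i)|\le\sum_{m<j}s_m(\nu)+s_j(\nu)\big(\|g'(\cdot,0)\|+\|g''(0,\cdot)\|\big).$$
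Now $g'(u',0)$ is a Fourier coefficient of $g'(u',e^{2\pi i\tau}u'')$, and $g''(0,u'')$ is one of $g''(u',e^{2\pi i\tau}u'')$. On the unit polydisc therefore
$$|g'(u',0)|+|g''(0,u'')|\le\int_0^1|g(u',e^{2\pi i\tau}u'')|\,d\tau\le1,$$
which proves (2.1).

It follows that $\sum_js_j(2^l)4^{-j}\le(4/3)^{l+1}\le2\sqrt\nu$. As the $j$-homogeneous part of the given $g$ has norm $\le4^{-j}$, the lemma follows. ∎

For $|y_0|\le c$, let $Z(y_0)$ be the manifold of smooth maps $\mathbb R\to Y$ equal to $y_0$ off $[0,3]$.

**Lemma 2.4.** *There are $\epsilon_0,C>0$, independent of $y_0$, with the following property. Suppose $R\ge C$, $F$ is holomorphic on $Z(y_0)$, and $|F(z)|\le1$ when $\|z\|_k\le R$. Then for smooth $\eta:\mathbb R\to\mathbb C^\mu$ supported in $[0,1]$,*
$$|dF(y_0)\eta|\le CR^{-\epsilon_0}\|\eta\|_{k+1}.$$

*Proof.* Let $\nu$ be the largest power of 2 with $\nu^{2k+1}\le R$, and let $a\in[0,1]$. Below, $C$ and $\theta$ are positive constants that may change from line to line, but never depend on $F,y_0,a,\nu$. We assume that $\nu$ exceeds such a constant.

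A *transition* is a smooth $\gamma:\mathbb R\to Y$, constant on $(-\infty,0]$ and on $[1,\infty)$. Fix a smooth nondecreasing function $\beta$, equal to 0 on the first of these half lines and to 1 on the second. If $\gamma(0)=y_0$ and $1\le i,j\le\nu$, define $z_{ij}\in Z(y_0)$ and an average $\bar F$ by
$$z_{ij}(t)=\begin{cases}\gamma(\nu^2(t-a)-i+1),&t\le2,\\ \gamma(j-\nu^2(t-2)),&t\ge2,\end{cases}\qquad\quad \bar F(\gamma)=\nu^{-2}\sum_{i,j}F(z_{ij}).$$
Thus $z_{ij}$ runs along $\gamma$ during the $i$'th of $\nu$ equal subintervals of $[a,a+1/\nu]$, and returns during the $j$'th subinterval of $[2,2+1/\nu]$. The function $\bar F$ is holomorphic, and $|\bar F(\gamma)|\le1$ when $\|\gamma\|_k\le\nu$.

(a) *Small transitions.* Let $\gamma$ take values in $\{|y|\le2c\}$ and range over a set bounded in $\|\cdot\|_k$. If a vector field $\zeta$ along $\gamma$ vanishes off $[0,1]$, we claim
$$|d\bar F(\gamma)\zeta|\le C\nu^{-1/2}\|\zeta\|_k.\tag{2.2}$$

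Normalize $\zeta$ to have $C^k$ norm 1 in the chart. The derivative of $F(z_{ij})$ is the sum of a contribution from $t<2$ and one from $t>2$. To estimate the first, fix $j$. For $u,w\in\mathbb C^\nu$ let $z(u,w)$ agree with the $z_{ij}$ off $[a,a+1/\nu]$. On the $i$'th subinterval, parametrized by $\tau\in[0,1]$, let it be
$$y_0+u_{i-1}(\gamma(1)-y_0)+(u_i-u_{i-1})(\gamma(\tau)-y_0)+w_i\zeta(\tau),$$
where $u_0$ and $u_\nu$ are to be read as 0 and 1.

If all $|u_i|<4$ and $|w_i|<1/2$, this is a smooth curve in the unit ball, of norm $O(\nu^{2k})$. So $G(u,w)=F(z(u,w))$ is bounded by 1 on this polydisc. By Cauchy's estimate the functions $g_i(u)=\partial_{w_i}G(u,0)$ satisfy $\sum|g_i|\le2$. But $z(e_i,0)=z_{ij}$, and $g_i(e_i)$ is the contribution in question. By Lemma 2.3 its average over $i$ is $O(\nu^{-1/2})$. The contribution from $t>2$ is handled in the same way, with $i$ fixed and time reversed. This proves (2.2).

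(b) *Large transitions.* Let $\mathcal P$ be the connected manifold of transitions equal to the center 0 of the chart on $(-\infty,1/2]$. For $\gamma\in\mathcal P$, replace this initial piece by $(1-\beta(2\tau))y_0$ to obtain a transition $\gamma^*$, and set $E(\gamma)=\bar F(\gamma^*)$.

Call $\gamma_0\in\mathcal P$ *good* if, for all $\gamma$ in some $\|\cdot\|_k$-neighborhood of it,
$$|dE(\gamma)\Pi(\gamma)v|\le C\nu^{-\theta}\|v\|_k\tag{2.3}$$
whenever $v:\mathbb R\to\mathbb C^N$ is smooth and vanishes off $[1/2,1]$. The neighborhood too is to be independent of $F,y_0,a,\nu$. Good transitions form an open set, which by (a) contains the constant transition. We show that this set is closed.

Let $\gamma_0$ be in its closure. Put $\gamma=\rho(\gamma_0+w)$, the sum taken in $\mathbb C^N$, where $w$ vanishes on $(-\infty,1/2]$, is constant on $[1,\infty)$, and $\|w\|_k<4\kappa$. For a small $\kappa>0$, the function $w\mapsto dE(\gamma)\Pi(\gamma)v$ is holomorphic, and by Cauchy's estimate it is bounded by $C\|v\|_k$. Choose a good $\gamma_0+w_1$ with $\|w_1\|_k<\kappa$. Then (2.3) holds on some ball about $w_1$. Hadamard's three circles theorem, applied on complex lines through $w_1$, gives (2.3) with a smaller $\theta$ for $\|w-w_1\|_k<2\kappa$. So $\gamma_0$ is good.

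Hence all of $\mathcal P$ is good, and (2.3) holds uniformly on each compact subset.

(c) *Descent to $M$.* Define $e:\mathcal P\to M$ by $e(\gamma)=\pi(\gamma(1))$. This is a smooth fiber bundle with local holomorphic sections. Its fibers are connected, because $Y$ is simply connected.

A tangent vector to a fiber of $e$ can be written $\zeta'+\zeta''$, where $\zeta''$ is its pointwise orthogonal projection on $\ker d\pi$. Then $\zeta'$ vanishes off $[1/2,1]$, so (2.3) applies to it. As for $\zeta''$, the entire line $\gamma+\mathbb C\zeta''$, formed in $\mathbb C^N$, lies in $\mathcal P$. Cauchy's estimate on this line gives $|dE(\gamma)\zeta''|\le C\|\zeta''\|_k/\nu$. Thus, on compact sets, $dE$ is $O(\nu^{-\theta})$ along the fibers of $e$.

Two points of a fiber can be joined by a smooth curve in it, and locally this curve can be chosen to vary continuously with the points. Hence, for $\gamma,\gamma'$ in a compact subset of $\mathcal P$,
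$$|E(\gamma)-E(\gamma')|\le C\nu^{-\theta}\tag{2.4}$$
provided $e(\gamma)=e(\gamma')$.

We now remove this proviso. Cover $M$ by finitely many open sets $V_j$, near whose closures $e$ has holomorphic sections $\gamma_j$, and fix $p\in V_1$. Bounded functions $h_j\in\mathcal O(V_j)$ satisfy
$$\max_j\sup_{V_j}|h_j-h_1(p)|\le C\max_{i,j}\sup_{V_i\cap V_j}|h_i-h_j|.$$
Indeed, otherwise there is a sequence of such families with $h_1(p)=0$, left side equal to 1, and right side tending to 0. By Montel's theorem a subsequence converges locally uniformly to a holomorphic function on $M$, which must be 0. The convergence is uniform on a shrinking of the cover, and then on each $V_j$, a contradiction. Applied to $h_j=E\circ\gamma_j$, the inequality shows that (2.4) holds for all $\gamma,\gamma'$ in a compact subset of $\mathcal P$.

(d) *Conclusion.* For $|y|\le2c$ let $\sigma_y=y_0+(y-y_0)\beta$. This transition has the same ends as $(\beta(2\tau-1)y)^*$. Integrate (2.2) along the segment between the two, and use (2.4). We find that $\bar F(\sigma_y)$ is within $C\nu^{-\theta}$ of a number independent of $y$. By Cauchy's estimate at $y=y_0$,
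$$\big|dF(y_0)\big[(h(\cdot-a)-\tilde h)v\big]\big|\le C\nu^{-\theta}|v|,\qquad v\in\mathbb C^\mu.$$
Here $h(t)=\nu^{-1}\sum_i\beta(\nu^2t-i+1)$, and the function $\tilde h$, which accounts for the return, does not depend on $a$.

Put $v=\dot\eta(a)$ and integrate over $a$. Since $\int\dot\eta=0$, the result is
$$|dF(y_0)(\eta*\dot h)|\le C\nu^{-\theta}\|\eta\|_1.$$
As $\dot h$ is a probability density on $[0,1/\nu]$, we have $\|\eta*\dot h-\eta\|_k\le\|\eta\|_{k+1}/\nu$. Finally, by Cauchy's estimate $dF(y_0)$ has bounded norm with respect to $\|\cdot\|_k$. The lemma follows. ∎

*Proof of Theorem 2.1.* We can assume $|F|\le1$ where $\|z\|_k\le R$, and we view $A$ as an interval in $\mathbb R$. Choose a smooth $\chi$, supported in $[0,2]$, with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$. Choose also a smooth $\psi:\mathbb R\to[0,1]$, supported in $(-1,7)$ and equal to 1 on $[0,6]$.

For a large integer $n$ put $\xi_j(t)=\chi(nt-j)\xi(t)$. It suffices to estimate $dF(x)\xi'$, where $\xi'$ is the sum of the nonzero $\xi_j$ with $j$ in one residue class mod 8. Summing over the same $j$, let
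$$x'(t)=x(t)+\sum\psi(nt-j)\big(x(j/n)-x(t)\big).$$
Then $x'\in Z(x,A)$ and $|x'-x|\le C/n$. On $[j/n,(j+6)/n]$ the loop $x'$ is a constant of modulus $\le c$.

With a small $\kappa>0$ independent of $n$, consider the loops
$$x+\alpha(x'-x)+\lambda\xi',\qquad|\alpha|<\kappa n,\ |\lambda|<\kappa.$$
They lie in the unit ball and have norm $O(n^{k(k+1)})$. If this is at most $R$, Cauchy's estimate gives $|dF(x)\xi'-dF(x')\xi'|\le C/n$.

Next substitute $t=(j+2\tau)/n$. The field $\xi_j$ becomes supported in $[0,1]$, and its $C^{k+1}$ norm becomes bounded. Lemma 2.4 gives $|dF(x')\xi_j|\le C(R/n^k)^{-\epsilon_0}$. There are $O(n)$ indices $j$, so
$$|dF(x)\xi'|\le Cn^{-1}+Cn\,(R/n^k)^{-\epsilon_0}.$$
Now take $n=[R^\epsilon]$, where $\epsilon>0$ is so small that $k(k+1)\epsilon<1$ and $(2+k\epsilon_0)\epsilon\le\epsilon_0$. ∎

## 3. Symbols

By Corollary 2.2, $\mathcal T=\bigcup\mathcal T_n$. In this section we identify the successive quotients.

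Let $\partial_i$ act on $\mathcal D_n$ as $-\partial/\partial t_i$. For $\mathbb C[\partial]$-modules $B,B_1,\dots,B_n$ put
$$[B_1,\dots,B_n]=\mathcal D_n\otimes_{\mathbb C[\partial_1,\dots,\partial_n]}(B_1\otimes\dots\otimes B_n),\qquad\Gamma_n(B)=[B,\dots,B]_{S_n}.$$
The total derivative makes $\bar{\mathcal J}=\mathcal J/\mathbb C$ a $\mathbb C[\partial]$-module. Define
$$I:\mathcal D'(T^n)\otimes\mathcal J^{\otimes n}\to\mathcal T_n,\qquad I(\Psi\otimes G)(x)=\langle\Psi,G(x)\rangle.$$
The range is in $\mathcal T_n$ because $n$ points cannot meet $n+1$ disjoint sets.

**Theorem 3.1.** *For $n\ge1$ the map $I$ induces an isomorphism $\Gamma_n(\bar{\mathcal J})\to\mathcal T_n/\mathcal T_{n-1}$.*

Let $\Omega^p$ be the union of the spaces of algebraic $p$-forms on the $J_kY$. Write $\delta$ for the exterior derivative and $Z^2\subset\Omega^2$ for the closed forms. These are $\mathbb C[\partial]$-modules, graded by weight, and $\delta$ commutes with $\partial$.

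An $\omega\in\Omega^p$, a loop $x$, and a $p$-tuple $\boldsymbol\xi$ in $T_xLY$ give a function $\omega(x;\boldsymbol\xi)\in C^\infty(S^1)$. If all $p_i\ge1$, an element $\Psi\otimes\omega_1\otimes\dots\otimes\omega_n$ of $[\Omega^{p_1},\dots,\Omega^{p_n}]$ therefore has *values*
$$\langle\Psi,\ \omega_1(x;\boldsymbol\xi_1)\otimes\dots\otimes\omega_n(x;\boldsymbol\xi_n)\rangle,$$
defined when the tuples $\boldsymbol\xi_i$ have pairwise disjoint supports.

**Lemma 3.2.** *(a) The modules $\bar{\mathcal J}$, $Z^2$, and $\Omega^p$ for $p\ge1$ are free. The sequence*
$$0\to\bar{\mathcal J}\xrightarrow{\delta}\Omega^1\xrightarrow{\delta}Z^2\to H^2(Y,\mathbb C)\to0\tag{3.1}$$
*is exact, where $\partial$ acts on $H^2$ as 0. The maps $\bar{\mathcal J}\to\Omega^1$ and $Z^2\to\Omega^2$ have $\mathbb C[\partial]$-linear left inverses.*

*(b) An element of $[\Omega^{p_1},\dots,\Omega^{p_n}]$, $p_i\ge1$, is determined by its values on tuples supported in disjoint arcs. The corresponding statement holds for $\mathcal D'(A)\otimes_{\mathbb C[\partial]}\Omega^p$, where $A$ is an open arc.*

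*Proof.* (a) If $\partial\omega=0$, then $\omega(x;\boldsymbol\xi)$ is always constant in $t$. For $p\ge1$ this forces $\omega=0$, as we may cut off $\boldsymbol\xi$. For $p=0$ it forces $\omega\in\mathbb C$. Since $\partial$ raises weight, it is injective on $\bar{\mathcal J}$ as well. A nonnegatively graded $\mathbb C[\partial]$-module on which $\partial$ is injective is free.

Cartan's formula for the vector field that generates the weight grading shows that $(\Omega^*,\delta)$ is exact in positive weights. In weight 0 it computes $H^*(Y,\mathbb C)$, by Grothendieck's theorem [G]. As $H^1(Y,\mathbb C)=0$, (3.1) is exact. The cokernels of the two maps in question embed in the free modules $\Omega^2$ and $\Omega^3$. So they are free, and the maps split.

(b) The module $\Omega^p$ is a direct summand of $\Omega^1\otimes_{\mathcal J}\Omega^{p-1}$. Integration by parts identifies the latter with $\mathbb C[\partial]\otimes S^p$, where $S^p$ consists of the expressions in which the first vector field is not differentiated. So our element can be written $\sum\Psi_\alpha\otimes s_\alpha$, with linearly independent $s_\alpha\in S^{p_1}\otimes\dots\otimes S^{p_n}$.

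Suppose its values vanish, and fix $t\in Q_n$. Multiplying the first field of each tuple by test functions, we get $\sum\Psi_\alpha\,s_\alpha(x;\boldsymbol\xi_1,\dots,\boldsymbol\xi_n)=0$ near $t$. The jets of $x$ and of the fields at the $t_i$ are arbitrary. Hence finitely many choices give a linear system for the $\Psi_\alpha$ that is invertible near $t$, and $\Psi_\alpha=0$ there. ∎

**Lemma 3.3.** *For $f\in\mathcal T_n$ there is a unique $\sigma(f)\in[\Omega^1,\dots,\Omega^1]$ whose values are $X_{\xi_1}\cdots X_{\xi_n}f(x)$.*

*Proof.* Uniqueness follows from Lemma 3.2(b). Fix $n$ coordinate vectors $\varepsilon_1,\dots,\varepsilon_n\in\mathbb C^N$, not necessarily distinct. By Lemma 1.1 and Fourier expansion, the formula
$$\langle\Phi(x),\varphi_1\otimes\dots\otimes\varphi_n\rangle=X_{\varphi_1\varepsilon_1}\cdots X_{\varphi_n\varepsilon_n}f(x)$$
defines a tempered holomorphic map $\Phi:LY\to C^l(T^n)^*$, for some $l$. It suffices to show that on $Q_n$
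$$\Phi(x)=\sum_\alpha\Psi_\alpha\,G_\alpha(x),\qquad\Psi_\alpha\in\mathcal D_n,\ G_\alpha\in\mathcal J^{\otimes n},\tag{3.2}$$
the sum being finite.

First, $\Phi$ is local in the following sense. Suppose $x=x'$ near disjoint closed arcs $A_1,\dots,A_n$. Since $Y$ is simply connected, there is a smooth homotopy from $x$ to $x'$ that is stationary near these arcs. Its velocity is supported away from them, and $f\in\mathcal T_n$. Hence $\Phi(x)=\Phi(x')$ on the interior of $\prod A_i$.

Next we regularize $\Phi$. Let $B=\prod B_i$, where the $B_i$ are open arcs with disjoint closures. Let $\vartheta_u$, $u\in\mathbb R^n$, be the joint flow of $n$ vector fields on $S^1$ with disjoint supports, the $i$'th equal to $d/dt$ near $\bar B_i$. For $\chi\in C^\infty(\mathbb R^n)$ supported near 0 put
$$\Phi^\chi(x)=\int\chi(u)\,\Phi(x\circ\vartheta_u)(\cdot-u)\,du.$$
Integration by parts turns $t$-derivatives of this integral into $u$-derivatives of $\chi(u)\Phi(x\circ\vartheta_u)$, and Lemma 1.1 bounds the latter in $C^l(T^n)^*$. So $\Phi^\chi(x)$ is a smooth function. Using derivatives up to order $l+n+1$, we see that $x\mapsto\Phi^\chi(x)(t)$ is holomorphic and tempered, of a type that does not depend on $B,\chi,t$.

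For $t\in B$ this function depends only on the germs of $x$ at the $t_i$, because $\vartheta_u$ is translation by $u_i$ near $B_i$. By Proposition 1.2 there are finitely many linearly independent $G_\alpha$, the same for all $B$ and $\chi$, such that
$$\Phi^\chi(x)(t)=\sum\Psi^\chi_\alpha(t)\,G_\alpha(x)(t),\qquad t\in B.$$

For each $t\in Q_n$ there are real analytic loops $x_\lambda$ such that the matrix $\Theta=(G_\alpha(x_\lambda))_{\lambda,\alpha}$ is injective at $t$. Indeed, this can be achieved with smooth loops, and analytic loops are dense. The ring of real analytic functions on $T^n$ is Noetherian [F]. Applying this to the ideal generated by all possible $\det\Theta^*\Theta$, we find one finite family $x_\lambda$ that works for every $t\in Q_n$. Then on $B$
$$(\Psi^\chi_\alpha)_\alpha=(\Theta^*\Theta)^{-1}\Theta^*\,(\Phi^\chi(x_\lambda))_\lambda.$$

Let $\chi$ tend to the Dirac measure. We obtain the identity in (3.2) on all of $Q_n$, with
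$$(\Psi_\alpha)_\alpha=(\Theta^*\Theta)^{-1}\Theta^*\,(\Phi(x_\lambda))_\lambda.$$
By Łojasiewicz's theorem [Ło], every distribution on $T^n$ is divisible by the nonzero analytic function $\det\Theta^*\Theta$. So the $\Psi_\alpha$ extend to $T^n$. ∎

The next lemma is an algebraic form of the inverse problem of the calculus of variations, cf. [T].

**Lemma 3.4.** *Let $A$ be an open arc, $x\in LY$, and $\omega\in\mathcal D'(A)\otimes_{\mathbb C[\partial]}\Omega^1$. Suppose $\omega$ defines an exact 1-form on the space of loops that agree with $x$ off a compact subset of $A$. Then $\omega\in\delta(\mathcal D'(A)\otimes_{\mathbb C[\partial]}\bar{\mathcal J})$.*

*Proof.* These loops have arbitrary germs at points of $A$, so $\delta\omega=0$ by Lemma 3.2(b). By Lemma 3.2(a) this equation holds already in $\mathcal D'(A)\otimes_{\mathbb C[\partial]}Z^2$. Since (3.1) is a free resolution, the obstruction to our conclusion lies in
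$$\operatorname{Tor}_1^{\mathbb C[\partial]}\big(\mathcal D'(A),H^2(Y,\mathbb C)\big)=\ker(d/dt)\otimes H^2(Y,\mathbb C)\approx H^2(Y,\mathbb C).$$

Our space of loops has fundamental group $\pi_2(Y)$. Taking periods therefore maps this Tor group to $\operatorname{Hom}(\pi_2(Y),\mathbb C)$, which is $H^2(Y,\mathbb C)$ by Hurewicz's theorem.

The period map is onto. Indeed, let $\eta$ be a closed algebraic 2-form on $Y$. Then $\delta(\iota_{\dot x}\eta)=\partial\eta$, so $1\otimes\iota_{\dot x}\eta$ is closed; up to sign its periods are the integrals of $\eta$ over spheres. By comparing dimensions we see that the period map is injective too. As $\omega$ has no periods, the obstruction vanishes. ∎

*Proof of Theorem 3.1.* The symbol $\sigma(f)$ is $S_n$-invariant, and vanishes precisely when $f\in\mathcal T_{n-1}$. If $\Lambda\in\mathcal D'(T^n)\otimes\mathcal J^{\otimes n}$ has image $\bar\Lambda\in[\bar{\mathcal J},\dots,\bar{\mathcal J}]$, Leibniz's rule gives
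$$\sigma(I\Lambda)=\sum_{s\in S_n}s\,\delta^{\otimes n}\bar\Lambda.\tag{3.3}$$
Let $\ell:\Omega^1\to\bar{\mathcal J}$ be a $\mathbb C[\partial]$-linear left inverse of $\delta$. Then $\ell^{\otimes n}$ is a left inverse of $\delta^{\otimes n}$. So (3.3) shows that the map in the theorem is well defined and injective.

To prove surjectivity, take $f\in\mathcal T_n$. Fix an index $i$, disjoint open arcs $A_j$, a loop $x$, and fields $\xi_j$ supported in $A_j$ for $j\ne i$. Evaluating $\sigma(f)$ on these data leaves an element $\omega\in\mathcal D'(A_i)\otimes_{\mathbb C[\partial]}\Omega^1$. It satisfies the hypothesis of Lemma 3.4, with primitive $\prod_{j\ne i}X_{\xi_j}f$. Hence $\delta\ell\,\omega=\omega$.

By Lemma 3.2(b), applying $\delta\ell$ in the $i$'th place therefore fixes $\sigma(f)$. This holds for all $i$, so $\sigma(f)=\delta^{\otimes n}\ell^{\otimes n}\sigma(f)$. Choose $\Lambda$ with $\bar\Lambda=\ell^{\otimes n}\sigma(f)/n!$. By (3.3), $f-I\Lambda\in\mathcal T_{n-1}$. ∎

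## 4. Jet differentials

We now bring in the Čech differential.

**Lemma 4.1.** *(a) The complex of sections of $\mathcal E_w$ over the manifolds $Y_q$ computes $H^*(M,\mathcal E_w)$, whether one takes algebraic or holomorphic sections.*

*(b) For $k\ge1$ the complex $\mathcal O(L_{k,2}Y_\bullet)$ computes $H^*(L_{k,2}M,\mathcal O)$.*

*Proof.* In each case we have a map $X_0\to X$ with local sections, its fiber powers $X_q$, and a sheaf on each of these spaces that pulls back under maps. Take the Godement resolutions on the $X_q$ and push them forward to $X$. Over an open set where $X_0\to X$ has a section, this section provides a contracting homotopy in the Čech direction. So the total complex is a flabby resolution of the sheaf on $X$.

It remains to know that the sheaf is acyclic on each $X_q$. In (a) this holds because $Y_q$ is affine, hence Stein; the algebraic and holomorphic answers agree by [Se]. In (b), $L_{k,2}Y_q$ is a closed complex submanifold of a separable Hilbert space. On such submanifolds the higher cohomology of $\mathcal O$ vanishes by [LP]. ∎

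The next proof is the $\mathfrak{sl}_2$ argument familiar from the theory of vertex algebras.

**Lemma 4.2.** *The map $\partial:H^q(M,\mathcal E_w)\to H^q(M,\mathcal E_{w+1})$ is zero for $w=0$ and injective for $w\ge1$. Consequently, as $\mathbb C[\partial]$-modules,*
$$H^*(\bar{\mathcal J}(Y_\bullet))\approx H\oplus(\mathbb C[\partial]\otimes W),$$
*where $\partial$ acts on $H$ as 0.*

*Proof.* For $w=0$ the map is induced by $d:\mathcal O\to T^*M$, and it vanishes by Hodge theory.

The reparametrizations $t\mapsto t+\epsilon t^2$ of jets induce a derivation $D$ of $\mathcal J(Y)$, natural in $Y$, with $Dx^{(j)}=j(j-1)x^{(j-1)}$. It lowers weight by one, and $D\partial-\partial D=2w$ in weight $w$. By Lemma 4.1(a) it acts on $\bigoplus_wH^q(M,\mathcal E_w)$.

Suppose $P$ has weight $w\ge1$ and $\partial P=0$. Induction on $j$ gives
$$\partial D^jP=-j(2w-j+1)\,D^{j-1}P.$$
The coefficient is nonzero for $1\le j\le w+1$, and $D^{w+1}P=0$. Descending in $j$ we obtain $P=0$. The last assertion now follows from Lemma 4.1(a). ∎

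## 5. Synthesis

*Proof of Theorem 0.2.* By Corollary 2.2 a tempered holomorphic function lies in some $\mathcal T_n$. By Theorem 3.1 and induction on $n$, the space $\mathcal T_n$ consists exactly of the $n$-local functions. ∎

*Proof of Theorem 0.3.* (a) By what was just proved, the spaces $\mathcal T_n(Y_\bullet)$ are subcomplexes of $\mathcal T(Y_\bullet)$. The filtration is exhaustive and starts at $n=0$, so its spectral sequence converges. The map $I$ is natural in $Y$. By Theorem 3.1, the $n$'th quotient is therefore the complex $q\mapsto\Gamma_n(\bar{\mathcal J}(Y_q))$.

Write $\mathcal C$ for the complex $\bar{\mathcal J}(Y_\bullet)$. By the Eilenberg–Zilber theorem the shuffle map is a natural, $S_n$-equivariant chain map from $q\mapsto\bar{\mathcal J}(Y_q)^{\otimes n}$ to $\mathcal C^{\otimes n}$. It has a natural homotopy inverse, the external cup product. Naturality makes these maps and the homotopies linear over $\mathbb C[\partial_1,\dots,\partial_n]$.

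Further, $\mathcal C$ is a complex of free modules over the principal ideal domain $\mathbb C[\partial]$. So it is homotopy equivalent to a free resolution of its cohomology. By Lemma 4.2 such a resolution is $\mathbb C[\partial]\otimes V$, with differential $h'\mapsto\partial h$.

Now take the $n$'th tensor power, tensor with $\mathcal D_n$, and pass to $S_n$-coinvariants, which is an exact operation. We find that the $n$'th quotient has the cohomology of $K_n$.

(b) Represent $P_1,\dots,P_n\in W$ by cocycles of positive weight in $\mathcal J(Y_\bullet)$, and extend $\Psi\in\mathcal D_n$ to $T^n$. Then $I(\Psi\otimes(P_1\cup\dots\cup P_n))$ is a cocycle in $\mathcal T_n(Y_\bullet)$, and it represents $\Psi\otimes P_1\otimes\dots\otimes P_n$ in $E_1$. So all differentials vanish on such classes. If $H=0$ they span $E_1$, and the spectral sequence degenerates.

(c) As $M$ is simply connected and Kähler, $H^1(M,\mathcal O)=0$. So $H'$ lies in degrees $\ge1$. If $W^0=0$, then $K_n$ lies in degrees $\ge n$, which gives the first claim. In degree 1 only
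$$H^1(K_1)=\big(\mathcal D'(S^1)\otimes W^1\big)\oplus\big(\ker(d/dt)\otimes H^2(M,\mathcal O)\big)$$
contributes. Differentials lower $n$ and raise the degree by one. Hence none can reach this group or leave it. ∎

The proof of (a) works for the fiber powers of any affine model. If $Y_0,Y_0'$ come from two projective embeddings, then $Y_0\times_MY_0'$ is an affine model. Its two projections induce isomorphisms on $E_1$, hence on cohomology. Thus $H^q_{\rm t}(LM)$ does not depend on the embedding.

*Proof of Theorem 0.1.* Multilocal functions are clearly holomorphic and tempered. For the converse, embed $M$ smoothly by sending a line to the orthogonal projection on it. Then $\pi:Y_0\to M$ is given by $y\mapsto yy^*/\operatorname{tr}yy^*$, and $\operatorname{tr}yy^*\ge1$. So a tempered holomorphic function on $LM$ pulls back to a 0-cocycle $f\in\mathcal T_n(Y_0)$, for some $n$.

The degree 0 part of $V$ is $W^0$, which consists of global jet differentials. Therefore the image of $f$ in $\mathcal T_n/\mathcal T_{n-1}$ lies in $H^0(K_n)=(\mathcal D_n\otimes(W^0)^{\otimes n})_{S_n}$. Subtracting a sum of functions (0.1) we reach $\mathcal T_{n-1}$, and we conclude by induction. If $f$ is bounded, Corollary 2.2 applies with $n=0$. ∎

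Simple connectivity cannot be dropped. An $n$-local function has vanishing $(n+1)$-fold differences with respect to modifications of the loop on disjoint closed arcs. If it is locally constant, its value on the $j$'th iterate of a loop is therefore a polynomial in $j\ge0$. So when $\pi_1(M)\ne1$, the characteristic function of the contractible loops is bounded and holomorphic, but not multilocal.

*Proof of Theorem 0.4.* Fix $\varphi\in L\mathbb C$ and $w\ge1$. Given $g\in\mathcal O(L_{k,2}Y_q)$ and a holomorphic germ $\gamma:(\mathbb C,0)\to Y_q$, let $g_\varphi(\gamma)$ be the coefficient of $\lambda^w$ in $g(\gamma(\lambda\varphi))$. It depends holomorphically on the $w$-jet of $\gamma$, and has weight $w$. Thus $g\mapsto g_\varphi$ is a chain map to the holomorphic sections of $\mathcal E_w$ over $Y_\bullet$.

Represent a basis of $W^q$ by cocycles $P_\alpha$ of weights $w_\alpha$. Suppose that a finite sum $g(x)=\sum\langle\Psi_\alpha,P_\alpha(x)\rangle$ has class 0 on $L_{k,2}M$. Let $w$ be the largest weight for which some $\Psi_\alpha\ne0$. By Lemma 4.1, $g$ is a coboundary, and so $g_\varphi$ has class 0 in $H^q(M,\mathcal E_w)$.

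By the chain rule,
$$P_\alpha(\gamma(\lambda\varphi))(t)=\sum_{i\le w_\alpha}\lambda^i\,P^t_{\alpha i}(\gamma)(\lambda\varphi(t)).$$
Here $P^t_{\alpha i}$ has weight $i$, and the term with $i=w_\alpha$ has $P^t_{\alpha i}=\dot\varphi(t)^{w_\alpha}P_\alpha$. Each $P^t_{\alpha i}$ is a cocycle, since its construction is natural in the target. Taylor expansion about $\lambda\varphi(t)=0$ introduces powers of $\partial$. Hence, modulo $\partial H^q(M,\mathcal E_{w-1})$, the class of $g_\varphi$ is
$$\sum_{w_\alpha=w}\langle\Psi_\alpha,\dot\varphi^{\,w}\rangle P_\alpha.$$

So $\langle\Psi_\alpha,\dot\varphi^{\,w}\rangle=0$ for all $\varphi$ when $w_\alpha=w$. By polarization, $\Psi_\alpha$ annihilates $e^{2\pi imt}$ whenever $m$ is a sum of $w$ nonzero integers. If $w\ge2$ every integer is such a sum, contradicting the choice of $w$. Therefore $w=1$ and the $\Psi_\alpha$ are constant. ∎
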